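# One flow and one chord: a short proof of the AdCell rounding theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alaei, Hajiaghayi, Liaghat, Pei and Saha proved that the linear program for budgeted allocation with hard customer capacities can be rounded within a factor $1-\varepsilon/4$, where $\varepsilon$ is the largest bid-to-budget ratio. We give a short proof that uses only the integrality of network flows. Rounding one flow confines each advertiser's load to an interval whose length is a single bid. On that interval we replace the revenue function by its chord, which makes the problem linear. We also give short proofs of the paper's three online guarantees, and improve its ratio $\frac12-\frac1e$ to $\frac14$ for the same algorithm.

## 1. The theorem and previous proofs

Advertiser $i$ has a budget $b_i>0$ and bids $u_{ij}\ge0$ on query $j$. The queries are partitioned into sets $S_k$, one for each customer $k$, and customer $k$ has an integer capacity $c_k$. Let $P$ be the set of vectors $y\ge 0$ with

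$$\sum_i y_{ij}\le 1\quad\text{for all } j,\qquad\quad \sum_{j\in S_k}\sum_i y_{ij}\le c_k\quad\text{for all } k .$$

An *allocation* is an integral point of $P$. The *load* of advertiser $i$ is $L_i(y)=\sum_j u_{ij}y_{ij}$, and the advertiser pays $\min\{L_i(y),b_i\}$. The *AdCell LP* maximizes $\sum_iL_i(x)$ over $x\in P$, subject to $L_i(x)\le b_i$ for all $i$. Write $d_i=\max_j u_{ij}$, $\varepsilon=\max_i d_i/b_i$ and $t^+=\max\{t,0\}$.

**Theorem 1.** *Given any feasible solution $x$ of the AdCell LP, one minimum-cost flow computation finds an allocation $z$ with*

$$\sum_i\min\{L_i(z),b_i\}\ \ge\ \sum_i\Big(1-\frac{d_i}{4b_i}\Big)L_i(x)\ \ge\ \Big(1-\frac{\varepsilon}{4}\Big)\sum_iL_i(x).$$

For optimal $x$ this is the main rounding theorem of Alaei et al. [1, Theorem 5], with all capacities respected exactly. Capping bids at budgets changes no allocation's revenue and makes $\varepsilon\le1$, so it gives a $3/4$-approximation.

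### Previous proofs

The proof in [1] reduces the fractional support to a forest and rounds repeatedly along paths that may span several trees. It has three cases, one with five subcases, and its guarantee holds in expectation.

Without capacities, the bound is due to Srinivasan [2] and to Chakrabarty and Goel [3], who use iterated rounding. Kalaitzis [4] obtains $3/4+c$ for some $c>0$, again without capacities, from the stronger configuration LP.

The simplest earlier proof I know is that of Kalaitzis, Mądry, Newman, Poláček and Svensson [5, Lemma 1], based on Shmoys–Tardos rounding [6]. It is stated without capacities, but it extends to them by adding customer nodes to its matching graph. It is therefore the right point of comparison. That proof:

1. splits each advertiser's fractional items among unit buckets;
2. decomposes the result into a distribution over matchings;
3. truncates the prices in each bucket at a multiple of the bucket's mean;
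4. bounds each bucket's loss using the conditional means above and below the truncation point;
5. maximizes a quadratic for each bucket and telescopes over the buckets.

### What is new

The proof below makes the objective linear *before* rounding, using one coefficient per advertiser. It has no buckets, split items, truncated prices, iteration or probability. Its only numerical estimate is $\theta(1-\theta)\le\frac14$, used once per advertiser.

The two ingredients have precedents. Rounding the partial sums of a sorted list keeps a load in a short interval. This idea underlies [6] and is the "utility guarantee" of Budish, Che, Kojima and Milgrom [7]. Chords of concave valuations appear in the primal-dual analysis of Kell and Sun [8]. The contribution here is to combine them so that the whole theorem becomes one linear flow problem. No result of these papers is assumed.

Section 3 treats the online theorems of [1] and is independent of Section 2.

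## 2. Proof of Theorem 1

We use one textbook fact [9].

> **Flow integrality.** Suppose each arc of a network has finite integer lower and upper bounds, and some source–sink flow satisfies them. Then any linear function of the arc flows is maximized, among all flows satisfying the bounds, by an integral flow. One minimum-cost flow computation finds such a flow in polynomial time.

Discard advertisers whose bids are all zero, so that every $d_i>0$.

**The flow.** For each advertiser $i$, build a directed path, *road $i$*, which starts at the source and visits nodes $(i,j)$ in nondecreasing order of $u_{ij}$. Give its arcs lengths $\ell_e\ge0$ so that node $(i,j)$ is at distance $u_{ij}$ from the source. The road has total length $d_i$. Complete the network with the arcs

$$(i,j)\to j,\qquad j\to k\ \ \text{for } j\in S_k,\qquad k\to\text{sink}.$$

Flows correspond to vectors $y\ge0$: send $y_{ij}$ units along road $i$, leave it at $(i,j)$, and continue to the sink. Write $y(e)$ for the flow on arc $e$. A unit that leaves at $(i,j)$ has travelled distance $u_{ij}$ along the road, so

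$$L_i(y)=\sum_{e\in\text{road } i}\ell_e\,y(e).$$

Let $Q$ be the set of flows with $\lfloor x(e)\rfloor\le y(e)\le\lceil x(e)\rceil$ on every arc. Then $x\in Q$. Also $Q\subseteq P$, because the constraints of $P$ are integer upper bounds on the arcs $j\to k$ and $k\to\text{sink}$, and $x$ satisfies them.

Put $a_i=\sum_{e\in\text{road }i}\ell_e\lfloor x(e)\rfloor$. Since road $i$ has length $d_i$,

$$a_i\le L_i(y)\le a_i+d_i\qquad\text{for all } y\in Q. \tag{1}$$

In particular, $0\le a_i\le L_i(x)\le b_i$.

**The chord.** Fix $i$ and drop the subscript. The chord of $\min\{L,b\}$ over $[a,a+d]$ is

$$h(L)=(1-\theta)L+\theta a,\qquad\text{where }\ \theta=\frac{(a+d-b)^+}{d}\in[0,1].$$

On this interval $h(L)\le L$ and $h(L)\le h(a+d)=a+d-\theta d\le b$. Thus

$$\min\{L,b\}\ge h(L)\qquad\text{for } a\le L\le a+d. \tag{2}$$

Either $\theta=0$ or $b-a=(1-\theta)d$, so $\theta(b-a)=\theta(1-\theta)d\le d/4$. Thus

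$$h(L)\ \ge\ (1-\theta)L+\theta a\frac Lb\ =\ \Big(1-\frac{\theta(b-a)}{b}\Big)L\ \ge\ \Big(1-\frac d{4b}\Big)L\qquad\text{for } 0\le L\le b. \tag{3}$$

**Conclusion.** The function $\sum_i h_i(L_i(y))$ is affine in $y$. By flow integrality, an integral flow $z$ maximizes it over $Q$. Since $Q\subseteq P$, this $z$ is an allocation, and

$$\sum_i\min\{L_i(z),b_i\}\ \overset{(1),(2)}{\ge}\ \sum_ih_i(L_i(z))\ \overset{x\in Q}{\ge}\ \sum_ih_i(L_i(x))\ \overset{(3)}{\ge}\ \sum_i\Big(1-\frac{d_i}{4b_i}\Big)L_i(x).\qquad\blacksquare$$

### Remarks

**A guarantee for each advertiser.** The vertices of $Q$ are integral, so $x$ is the mean of a random allocation $Z\in Q$. Since $h_i$ is affine, (1)–(3) give $\mathbb E\min\{L_i(Z),b_i\}\ge(1-d_i/(4b_i))L_i(x)$ for all $i$ simultaneously.

**Nested capacities.** The proof allows integer capacities on any laminar family of query sets, such as daily and monthly limits together. Replace the customer layer by the tree of that family.

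**Tightness.** The standard example (see [3]) shows that the factor is optimal for every $\varepsilon\in(0,1]$. Two advertisers with budget $1$ both bid $\varepsilon$ on one shared query. Each also has private queries, with bids at most $\varepsilon$ that sum to $1-\varepsilon/2$. With non-binding capacities the LP value is $2$, and the best allocation earns $2-\varepsilon/2$.

## 3. The online theorems

### Model and algorithm

In the online model of [1], query $j$ arrives with known probability $p_j>0$ and must be allocated or discarded at once. Call the queries with a given customer and time a *block*. At most one query arrives from each block, and different blocks are independent.

When budgets are present we assume $u_{ij}\le b_i$, which is without loss of generality as noted above. This normalization is needed for any comparison with the LP.

The *expectation LP* is the AdCell LP with $\sum_ix_{ij}\le p_j$ in place of $\sum_ix_{ij}\le1$. Let $x$ be an optimal solution and $V=\sum_iL_i(x)$ its value.

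The value $V$ is at least the expected offline optimum. To see this, take the optimal allocation for each realization and scale down each over-budget advertiser's variables until the load equals the budget. The expectation of this vector is feasible, and its value is the expected optimal revenue.

The algorithm of [1] *proposes* an arriving query $j$ to at most one advertiser, choosing $i$ with probability $x_{ij}/p_j$. Without capacities it accepts every proposal.

With capacities it runs a separate dynamic program for each customer, ignoring budgets. Let the customer's blocks be $B_1,\dots,B_T$ in time order, and let $\sum_{(t)}$ denote summation over all $i$ and all $j\in B_t$. Set $D_t(0)=D_{T+1}(r)=0$, and for $r\ge1$ set

$$D_t(r)=\sum_{(t)}x_{ij}\max\{u_{ij}+D_{t+1}(r-1),\,D_{t+1}(r)\}+\Big(1-\sum_{(t)}x_{ij}\Big)D_{t+1}(r). \tag{4}$$

With remaining capacity $r\ge1$, a proposal is accepted when the first term attains the maximum. By backward induction, $D_1(c_k)$ is the expected sum of the accepted bids on customer $k$.

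**Theorem 2.** *The expected revenue of this algorithm is at least*

- **(a)** $V/2$ *with capacities only;*
- **(b)** $V/4$ *with both budgets and capacities;*
- **(c)** $(1-1/e)V$ *with budgets only.*

*Part (c) holds for every arrival distribution satisfying*

$$\Pr[\text{no query of } J \text{ arrives}]\le\prod_{j\in J}(1-p_j)\qquad\text{for every set } J \text{ of queries}. \tag{5}$$

Parts (a) and (c) are Theorems 3 and 1 of [1]. Part (b) improves its Theorem 4, whose ratio is $\frac12-\frac1e\approx0.132$. I do not claim that $\frac14$ is optimal.

Condition (5) holds in the block model, because $1-\sum p_j\le\prod(1-p_j)$ within each block. It also holds under the negative correlation allowed in [1, Definition 1]. There, the conditional probability that $j$ is absent is nondecreasing in the arrival indicators of any set of other queries. Given that those queries are all absent, it is therefore at most its average, $1-p_j$. The chain rule then gives (5).

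The proof of (a) uses the standard threshold idea from prophet inequalities [10, 11] in place of the factor-revealing LP of [1]. The proofs of (b) and (c) read $u_{ij}/b_i$ as a success probability, as in matching with stochastic rewards [12].

### Proof of (a)

Fix a customer $k$ with capacity $c\ge1$; customers with capacity zero contribute nothing to $V$. Define

$$v=\sum_{j\in S_k}\sum_ix_{ij}u_{ij},\qquad \tau=\frac v{2c},\qquad G_t=\sum_{s\ge t}\sum_{(s)}x_{ij}(u_{ij}-\tau)^+ .$$

We claim that $D_t(r)\ge\min\{r\tau,G_t\}$. This is clear if $r=0$ or $t=T+1$. Otherwise put $w=\min\{r\tau,G_{t+1}\}$. By backward induction, $D_{t+1}(r)\ge w$ and $D_{t+1}(r-1)\ge w-\tau$. The coefficients in (4) are nonnegative, so

$$D_t(r)\ \ge\ w+\sum_{(t)}x_{ij}(u_{ij}-\tau)^+\ \ge\ \min\{r\tau,G_t\}.$$

The LP's capacity constraint gives $G_1\ge v-c\tau=v/2$. Hence $D_1(c)\ge v/2$.

Let $A_i$ be the sum of advertiser $i$'s accepted bids. Summing over customers gives

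$$\sum_i\mathbb E A_i\ge V/2. \tag{6}$$

This holds whether or not the LP has budget constraints. Without budgets, it is (a). $\blacksquare$

### Proof of (b)

Fix an advertiser $i$. For the analysis only, *mark* each proposal $(i,j)$ independently with probability $u_{ij}/b_i$. The expected number of marked proposals is $\lambda=L_i(x)/b_i\le1$.

Let $N$ count the proposals to $i$ that are both accepted and marked. Conditional on the run of the algorithm, $N$ has mean $A_i/b_i$, so it is positive with probability at most $\min\{A_i/b_i,1\}$. Therefore

$$\mathbb EA_i=b_i\,\mathbb EN,\qquad \mathbb E\min\{A_i,b_i\}\ge b_i\Pr[N\ge1]. \tag{7}$$

List the blocks of all customers in time order, with ties broken in a fixed way. Let $F_t$ be the event that the first accepted marked proposal occurs in block $t$.

The event $F_t$ depends only on blocks up to $t$. The number of marked proposals in later blocks, accepted or not, is independent of $F_t$ and has mean at most $1$. Hence $\mathbb E[N\mathbf 1_{F_t}]\le2\Pr[F_t]$, and summing over $t$ gives $\mathbb EN\le2\Pr[N\ge1]$.

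By (7), $\mathbb E\min\{A_i,b_i\}\ge\frac12\mathbb EA_i$. Sum over $i$ and apply (6). $\blacksquare$

### Proof of (c)

Use the same marks. Equation (7) made no assumption on the arrival distribution, so it still holds.

Toss the proposal and marking coins in advance. Let $J$ be the set of queries that would be proposed to $i$ and marked if they arrived. This set is independent of the arrivals, and it contains each $j$ independently with probability $x_{ij}u_{ij}/(p_jb_i)$. All proposals are accepted, so (5) gives

$$\Pr[N=0]\ \le\ \mathbb E\prod_{j\in J}(1-p_j)\ =\ \prod_j\Big(1-\frac{x_{ij}u_{ij}}{b_i}\Big)\ \le\ e^{-\lambda}.$$

By (7) and the concavity of $1-e^{-\lambda}$ on $[0,1]$,

$$\mathbb E\min\{A_i,b_i\}\ \ge\ b_i(1-e^{-\lambda})\ \ge\ (1-1/e)\,L_i(x).$$

Sum over $i$. $\blacksquare$

## References

1. S. Alaei, M. T. Hajiaghayi, V. Liaghat, D. Pei, B. Saha. AdCell: Ad allocation in cellular networks. ESA 2011. Theorem numbers refer to arXiv:1112.5396.
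2. A. Srinivasan. Budgeted allocations in the full-information setting. APPROX 2008.
3. D. Chakrabarty, G. Goel. On the approximability of budgeted allocations and improved lower bounds for submodular welfare maximization and GAP. *SIAM J. Comput.* 39 (2010).
4. C. Kalaitzis. An improved approximation guarantee for the maximum budgeted allocation problem. SODA 2016. arXiv:1511.09293.
5. C. Kalaitzis, A. Mądry, A. Newman, L. Poláček, O. Svensson. On the configuration LP for maximum budgeted allocation. IPCO 2014. arXiv:1403.7519.
6. D. B. Shmoys, É. Tardos. An approximation algorithm for the generalized assignment problem. *Math. Programming* 62 (1993).
7. E. Budish, Y.-K. Che, F. Kojima, P. Milgrom. Designing random allocation mechanisms: Theory and applications. *Amer. Econ. Rev.* 103 (2013).
8. N. Kell, K. Sun. Approximations for allocating indivisible items with concave-additive valuations. arXiv:2109.00081.
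9. R. K. Ahuja, T. L. Magnanti, J. B. Orlin. *Network Flows: Theory, Algorithms, and Applications.* Prentice Hall, 1993.
10. E. Samuel-Cahn. Comparison of threshold stop rules and maximum for independent nonnegative random variables. *Ann. Probab.* 12 (1984).
11. S. Chawla, J. D. Hartline, D. L. Malec, B. Sivan. Multi-parameter mechanism design and sequential posted pricing. STOC 2010.
12. A. Mehta, D. Panigrahi. Online matching with stochastic rewards. FOCS 2012.
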